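# Minimizing the Sum of Radii with an Exponent Independent of the Number of Disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-MinSumRadius problem asks for $k$ balls of smallest total radius that cover $n$ given points in $\mathbb R^d$. For fixed $k$, the best known running time in the plane is $\tilde O(n^{k-1})$, shown for $k\le 3$ in [ABMNT '24] and for all $k$ in [FG '26]. In higher dimensions it is slightly below $n^k$.

We show that the exponent need not grow with $k$. For all fixed $k$ and $d$, we solve the problem exactly in expected time $n^{d+2}\log^{O(1)}\Phi$, where $\Phi$ is the spread of the input. In the plane this is near-quartic for any fixed number of disks. With no assumption on the spread, we obtain deterministic time $O(n^{3d+4})$. We also prove that an exponent linear in $\min\{k,d\}$ is necessary under the Exponential Time Hypothesis. Finally, a near-linear algorithm for three disks in the plane would solve $(\min,+)$-convolution in $\tilde O(n^{3/2})$ time.

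## 1 Introduction

A geometric clustering problem asks for a partition of a point set into $k$ groups that minimizes some measure of their sizes [6]. In $k$-MinSumRadius, the measure is the sum of the radii of their minimum enclosing balls. This objective is unusually tractable. When the centers must be input points, Gibson et al. [10] solve the planar problem in polynomial time even if $k$ is part of the input. Their exponent has been estimated at 881 [1].

Much smaller exponents are known for few clusters with arbitrary centers. Abrahamsen, de Berg, Meijer, Nusser and Theocharous [1] solve the planar problem in near-linear time for $k=2$, improving on Eppstein [8], and in near-quadratic time for $k=3$. They show that only linearly many separating lines need to be tried. Da Fonseca and Gerard [9] recently extended this approach to all fixed $k$ and $d$. Their algorithm takes $\tilde O(n^{k-1})$ time in the plane, and $O(n^{k-\theta})$ time in $\mathbb R^d$ for any $\theta<1/(\lceil d/2\rceil+1)$.

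In these algorithms every further ball costs another factor of $n$, because a subproblem depends on all cuts made before it. It is natural to ask whether this growth is necessary. In the other direction, [1] raises the possibility of a near-linear algorithm for three disks, and asks for fine-grained lower bounds.

#### Our results

The *spread* $\Phi$ of a point set is the ratio of its largest to its smallest interpoint distance. For all fixed $k$ and $d\ge2$ we obtain the following bounds.

| | previous [1, 9] | spread $\Phi$ (Theorem 6) | any input (Theorem 12) |
|---|---|---|---|
| plane | $\tilde O(n^{k-1})$ | $n^4\log^{O(1)}\Phi$ | $O(n^{10})$ |
| $\mathbb R^d$ | $O(n^{k-\theta})$ | $n^{d+2}\log^{O(1)}\Phi$ | $O(n^{3d+4})$ |

Hidden constants, including the exponent of $\log\Phi$, depend on $k$ and $d$. For integer coordinates with $n^{o(1)}$ bits, Theorem 6 improves on [9] for every $k\ge6$ in the plane and every $k\ge d+3$ in dimension $d\geq3$. For smaller $k$ we do not improve the running time.

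Under the Exponential Time Hypothesis (ETH), the best possible exponent is $\Theta(\min\{k,d\})$; the missing lower bound is Theorem 17. We also reduce the decision version of $(\min,+)$-convolution to planar 3-MinSumRadius in near-linear time (Theorem 15). This is an obstacle to the near-linear algorithm contemplated in [1]. It is not a quadratic lower bound, as $(\min,+)$-convolution now has a subquadratic algorithm [2].

The idea behind Theorem 6 is that a subproblem can forget its history. We group the optimal balls by single linkage. By optimality, the remaining balls can hardly enter the ball enclosing a group, unless they are tiny. We show that this enclosing ball, which has $d+1$ parameters, determines a suitable subproblem up to polylogarithmically many options. One further parameter determines how the subproblem splits.

Section 3 contains the main algorithm, Section 4 removes the dependence on the spread, and Section 5 gives the lower bounds.

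#### Other related work

For centers at input points and arbitrary $k$, Banerjee et al. [4] give an $n^{O(d\log d)}$ algorithm. Dynamic programming over regions that are cut by few optimal balls goes back to [10], and Section 4 follows this principle. The argument that nearly touching balls can be merged cheaply is the one behind the covering theorem of Goodman and Goodman [11], and it is central to [1, 9]. The implementation in [9] names subproblems by random fingerprints, as we do. Blank et al. [5] prove lower bounds for continuous $k$-Center by encoding numbers in slightly perturbed rows of points. Our planar reduction uses the same device.

## 2 Preliminaries

Let $r(Q)$ be the radius of the minimum enclosing ball of $Q\subset\mathbb R^d$.

**Definition 1** ($k$-MinSumRadius). Given a set $P$ of $n$ points in $\mathbb R^d$, partition $P$ into at most $k$ clusters $C_i$ minimizing $\sum_i r(C_i)$.

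As in [1, 9], we use the real RAM and compare sums of $k$ radii in constant time. We write $a\lesssim b$ for $a=O(b)$, with a constant depending only on $k$ and $d$.

Fix an optimal clustering with the fewest clusters, and let $\mathcal B$ be the set of their minimum enclosing balls. Each of these is one of the $O(n^{d+1})$ *candidate balls* defined by at most $d+1$ input points. For $S\subseteq\mathcal B$, let $w(S)$ be the sum of the radii and $P(S)$ the set of input points in the balls. Distances to $S$ refer to the union of its balls. We call $S$ *$\tau$-connected* if joining its balls at distance at most $\tau$ gives a connected graph.

**Lemma 2.** The balls of $\mathcal B$ are pairwise disjoint, and $r(P(S))\ge w(S)$ for every $S\subseteq \mathcal B$. If $S$ is $\tau$-connected, then its balls lie in a ball of radius $w(S)+k\tau/2$.

*Proof.* Two balls with radii $r,r'$ and centers at distance $m$ have a smallest common enclosing ball of radius
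$$\max\{r,\ r',\ (r+r'+m)/2\}.\tag{1}$$
Hence two intersecting balls could be merged at no cost, as observed in [1]. If $r(P(S))<w(S)$, merging all of $S$ would reduce the cost. For the last claim, apply (1) along a spanning tree. ∎

**Lemma 3.** Let $c_0$ be the center of the minimum enclosing ball of $Q$. If a ball with center $c$ and radius $r$ contains $Q$, then $|c-c_0|^2\le r^2-r(Q)^2$.

*Proof.* Some $q\in Q$ satisfies $|q-c_0|=r(Q)$ and $\langle q-c_0,c-c_0\rangle\le0$ [3, Lemma 2.2]. Expand $|q-c|^2\le r^2$. ∎

Both of our algorithms first generate rules and then combine them. A *rule* has a *head* $X\subseteq P$. It either partitions $X$ into between 2 and $k$ non-empty *parts*, or it *uses* a ball $B$ and has the single part $X\setminus B$, which is omitted if empty. A *derivation* of $X$ is a rule with head $X$ together with a derivation of each of its parts. The balls used in a derivation of $X$ cover $X$.

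**Lemma 4.** Given $N$ rules whose sets are named by consecutive integers, a derivation of $P$ with at most $k$ balls and smallest total radius can be found in $O(N)$ time.

*Proof.* For $j=1,\dots,k$, compute for each set the cheapest derivation with at most $j$ balls. Every part receives a budget smaller than $j$, and each rule allows $O(1)$ distributions of the budget. ∎

**Lemma 5.** Suppose that $Z\subseteq Y$ lies in a known ball of radius $s$ and that $\operatorname{dist}(Z,Y\setminus Z)\gtrsim s$. Then $Z$ is the intersection of $Y$ with one of $O(1)$ known unions of $O(1)$ cubes.

*Proof.* Cover the ball by $O(1)$ cubes so small that none meets both $Z$ and $Y\setminus Z$. ∎

## 3 Near-quartic algorithm for $k$-MinSumRadius

**Theorem 6.** Fix $k$ and $d$. An optimal $k$-MinSumRadius clustering of $n$ points in $\mathbb R^d$ with spread $\Phi$ can be computed in expected time $n^{d+2}\log^{O(1)}\Phi$.

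We give the algorithm in Section 3.1. Sections 3.2–3.4 prove the structural lemma on which it rests.

### 3.1 Algorithm

Scale $P$ so that its smallest distance is 1. Then every non-zero radius in $\mathcal B$ is at least $1/2$, and $\log n\lesssim\log\Phi$ by packing. Let $\varepsilon>0$ be a small constant, chosen after all other constants; those hidden in $\lesssim$ do not depend on it. We may use any upper bound on the diameter as $\Phi$, so we assume that $\Phi$ exceeds a large constant. Put $\delta=\Phi^{-3}$.

To *guess* an object means to try $\log^{O(1)}\Phi$ options, one of which is correct. A constant number of successive guesses is again a guess. A number $x$ with $|x|\le\Phi^{O(1)}$ can be guessed with error $\varepsilon(|x|+\delta)$, by trying the numbers of this magnitude in
$$V=\{\pm\delta((1+\varepsilon)^j-1): j=0,1,2,\dots\}.$$

A function is *spherical* if it has the form $q\mapsto a|q|^2+\langle b,q\rangle+c$. A *range* is a subset of $P$ defined by a Boolean combination of $O(1)$ sign conditions on spherical functions. Lifting $q$ to $(q,|q|^2)$ turns these into linear conditions in $\mathbb R^{d+1}$. We can therefore use simplex range searching [12]. After $O(n^{d+2})$ preprocessing time, it returns the sum of semigroup weights over a range in $\log^{O(1)}n$ time. In particular, we can find a point of a range, or sum integer weights over it.

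A set $Z\subseteq Y$ is *isolated in $Y$* if $\operatorname{diam}(Z)\lesssim\operatorname{dist}(Z,Y\setminus Z)$.

**Lemma 7.** In time $n^{d+2}\log^{O(1)}\Phi$ one can generate a list of rules, all of whose sets are ranges, that contains a derivation of $P$ using exactly the balls of $\mathcal B$.

**Algorithm 1.**

1. For each candidate ball $B$, guess a set $X$ and add the rule with head $X$ that uses $B$.
2. For each tuple of at most $d+2$ input points, guess a set $X$ and a partition of $X$ into two parts, and add this rule.
3. Repeat $k$ times: for each set that equals $P$ or is a part of a rule, guess a partition into isolated parts, and add this rule.
4. Return the cheapest derivation of $P$ with at most $k$ balls.

**Algorithm description.** The guesses in steps 1–3 are specified in Section 3.4. A wrong guess still produces a valid rule, or is discarded. For step 4 we must recognize equal sets. We give each point a random integer weight from an interval whose length is a large multiple of the squared number of rules, and name each range by its total weight. With probability at least $1/2$, distinct sets receive distinct names. We sort the names and apply Lemma 4.

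A collision of names cannot destroy the derivation of Lemma 7, so the value found is never above the optimum. We check that the returned balls cover $P$, in which case they are optimal, and otherwise repeat with new weights. This proves Theorem 6, given Lemma 7.

### 3.2 Labeling points near a sphere

**Lemma 8.** Let $Y$ be a known range. A set $Z$ that is isolated in $Y$ can be guessed from any one of its points. A partition of $Y$ into at most $k$ isolated parts can be guessed.

*Proof.* Guess $s=\max\{1,\operatorname{diam}Z\}$ up to a factor of 2, and apply Lemma 5. For the second claim, repeatedly take a remaining point and guess its part. ∎

For a ball $M$ with center $c$ and radius $\rho>0$, define
$$\sigma_M(q)=|q-c|-\rho,\qquad f_M(q)=\frac{|q-c|^2-\rho^2}{2\rho}=\sigma_M(q)\Big(1+\frac{\sigma_M(q)}{2\rho}\Big).$$
Thus $f_M\ge\sigma_M$ and $|\sigma_M|\le2|f_M|$ everywhere, and $|f_M|\lesssim|\sigma_M|$ within distance $O(\rho)$ of $c$.

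The next lemma is our main tool. It recovers a coloring of the points if the optimal balls barely cross some sphere, and the two colors come close to each other only near that sphere.

**Lemma 9.** Let $Y$ be a known range, and color each ball of $\mathcal B$ that meets $Y$ red or blue, together with its points. Let $M$ be a ball with center $c$ and radius $\rho$, where $1/2\le\rho\lesssim\Phi$. Let $\gamma$ be a known number with $\delta\le\gamma\le\rho/2$, and put $f=f_M$ and $h=|f|+\gamma$. Suppose the following.

1. Every colored ball $N$ satisfies one of these conditions:
   - (a) $N$ lies within distance $\rho+\gamma$ of $c$ and has radius at most $\rho-1/4$;
   - (b) $N$ has distance at least $\rho-\gamma$ from $c$;
   - (c) $N$ belongs to a monochromatic set $T\subseteq\mathcal B$ with $P(T)$ isolated in $P$.
2. For a constant $K$, we have $h(q)\le K(\operatorname{dist}(q,N)+\delta)$ whenever $q\in Y$ and $N$ have different colors.
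3. We know a spherical function $f^*$ with $|f^*-f|\lesssim\varepsilon h$ on $Y$.

Then the set of red points of $Y$ can be guessed as a range.

*Proof.* We remove monochromatic ranges from $Y$ in at most $2k$ rounds, guessing the color of each. The known function $h^*=|f^*|+\gamma$ equals $(1\pm O(\varepsilon))h$ on $Y$. In each round we guess its minimum over the remaining points up to a factor of 2. A range query then gives a remaining point $p$ with $h(p)\le4h(q)$ for all remaining $q$.

Let $N\in\mathcal B$ contain $p$, and guess which of the cases below applies. If $N$ has radius zero, we remove $p$. In case (c), we remove $P(T)$ using Lemma 8. So let $N$ have radius $r\ge1/2$ and satisfy (a) or (b), and let $m$ be the distance from its center to $c$.

In case (a), let $M'$ be the ball with center $c$ and radius $R=\rho+\gamma$. Completing the square gives
$$2(f_N-f_{M'})\ \ge\ (R-r)-\frac{m^2}{R-r}\ \ge\ 0 .$$
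In case (b), take $R=\rho-\gamma$ instead. Then
$$2(f_N+f_{M'})\ \ge\ \frac{m^2}{R+r}-(R+r)\ \ge\ 0 .$$
Moreover, $f_{M'}=\frac\rho R f+\frac{\rho^2-R^2}{2R}$. In both cases we can therefore write
$$f_N(q)=\kappa|q-a|^2+b+\alpha f(q)+\beta,\qquad b\ge0,\quad|\alpha|\le2,\quad|\beta|\le2\gamma .$$
Here $a$ is a point, and $\kappa=(1/r\mp1/R)/2$ satisfies $\Phi^{-2}\lesssim\kappa\lesssim1$. It follows that
$$\kappa|q-a|^2+b\ \le\ f_N(q)+2h(q)\qquad\text{for all }q.\tag{2}$$

If $h(p)\le8K\delta$, we remove only $p$. By (2), every point of $N$ with this property is within distance $O(\Phi^{-1/2})<1/2$ of $a$. So this happens at most once for each ball.

Otherwise all remaining points have $h>2K\delta$. By (2), $b\le2h(p)$ and $|p-a|\le\sqrt{2h(p)/\kappa}$. We can thus guess

- $\kappa$ with relative error $O(\varepsilon)$,
- $a$ with error $\varepsilon\sqrt{h(p)/\kappa}$, from a grid around $p$,
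- $\alpha$ with error $\varepsilon$, and $b+\beta$ with error $\varepsilon h(p)$.

Substituting these values and $f^*$ into the formula for $f_N$ gives a known spherical function $F$. For each remaining $q$, using $h(p)\le4h(q)$ and (2),
$$|F(q)-f_N(q)|\ \lesssim\ \varepsilon\big(\kappa|q-a|^2+h(q)\big)\ \lesssim\ \varepsilon\big(|f_N(q)|+h(q)\big).$$
If $q\in N$, then $f_N(q)\le0$, and so $F(q)\le O(\varepsilon)h(q)$. If $q$ has the other color, then $f_N(q)\ge\operatorname{dist}(q,N)\ge h(q)/(2K)$, and so $F(q)\ge h(q)/(3K)$. Hence the range $F\le h^*/(4K)$ contains all remaining points of $N$ and no remaining point of the other color. We remove it.

Each ball accounts for at most two rounds. ∎

### 3.3 A hierarchy of the optimal balls

Start with the balls of $\mathcal B$ as singleton groups, and repeatedly merge two closest groups. This gives the binary single-linkage tree, whose nodes are subsets $S\subseteq\mathcal B$.

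Let $g(S)$ be the distance between the two children of $S$, with $g(S)=0$ for a leaf. Let $s(S)$ be the distance from $S$ to the other balls. Then $s(S)$ is the value of $g$ at the parent of $S$, and $g$ does not decrease towards the root.

For a leaf, let $M(S)$ be its ball. For an inner node with children $S_1,S_2$, let $M(S)$ be the smallest ball containing $M(S_1)$ and $M(S_2)$. Let $R(S)$ be the radius of $M(S)$, and name the children so that $R(S_1)\ge R(S_2)$. By Lemma 2, (1) and induction,
$$w(S)\le R(S)\le w(S)+(|S|-1)\,g(S)/2.\tag{3}$$

Fix a large constant $\Lambda=\Lambda(k)$. An inner node is *fine* if $R(S_2)>\Lambda g(S)$. Otherwise it is *coarse*, and we call $S_2$ a *satellite*. A satellite $T$ has $R(T)\le\Lambda s(T)$, so $P(T)$ is isolated in $P$.

**Lemma 10.** Let $S$ be fine, let $g=g(S)$, and let $M(S)$ have center $c$ and radius $\rho$. Let $M(S_i)$ have center $c_i$ and radius $R_i$.

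1. We have $\rho\ge R_1+R_2-kg/2$ and $|c_1-c_2|\ge R_1+R_2-kg$.
2. Every ball of $\mathcal B$ either lies in $M(S)$ and has radius at most $\rho-1/2$, or has distance at least $\rho-kg$ from $c$.
3. Some point of $P(S_2)$ has distance at least $\rho-kg$ from $c$.

*Proof.* By (3), $w(S_i)>kg$ for $i=1,2$, and hence also $w(S_i)\ge1/2$. Again by (3),
$$\rho\ \ge\ w(S)\ \ge\ R_1+R_2-kg/2\ >\ R_1 .$$
So (1) gives $\rho=(R_1+R_2+|c_1-c_2|)/2$, and the first claim follows.

For the second claim, let $N$ have radius $r$ and center at distance $m$ from $c$. If $N\subseteq M(S)$, then $M(S)$ also contains the child of $S$ that does not contain $N$ (either child, if $N\notin S$). Lemma 2 then gives $r\le\rho-1/2$. Otherwise $N\notin S$, and neither of $N$ and $M(S)$ contains the other. Lemma 2 and (1) give $(\rho+r+m)/2\ge w(S)+r$. So $m-r\ge2w(S)-\rho\ge\rho-kg$.

For the third claim, let $D$ be the largest distance from $c$ to $P(S_2)$. By (1), the ball of radius $D$ around $c$ and the ball $M(S_1)$ fit in a ball of radius $\max\{R_1,(D+\rho)/2\}$. This radius is at least $w(S)$, which exceeds $R_1$. Hence $D\ge2w(S)-\rho\ge\rho-kg$. ∎

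The sets $P(S)$ are not good subproblems themselves, because a satellite may lie deep inside $M(S)$. We therefore carry satellites down the tree.

A *task* is a node $S$ together with a set of satellites, its *guests*. A ball is *inside* the task if it belongs to $S$ or to a guest, and *outside* otherwise. We begin with the root and no guests, and process a task as follows.

First, every guest $T$ with $s(T)>R(S)$ is *dismissed* and starts a fresh task without guests. Then:

- If $S$ is a leaf, we use its ball, and every guest starts a fresh task.
- If $S$ is coarse, we continue with $S_1$, and $S_2$ joins the guests.
- If $S$ is fine, we continue with both children, and every guest follows the nearer child.

Every guest $T$ of $S$ satisfies $s(S)\le s(T)$, since it is the sibling of $S$ or of an ancestor of $S$. It also satisfies $\operatorname{dist}(T,S)\lesssim s(T)$. Indeed, this distance is initially $s(T)$. A fine step does not change it, and a coarse step increases it by at most $2R(S_2)+g(S)\lesssim s(T)$.

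As $R(T)\lesssim s(T)$, we obtain two consequences. First, if $x$ lies in an inside ball and $y$ in an outside ball, then
$$\operatorname{dist}(x,S)+s(S)\lesssim|x-y| .\tag{4}$$
This holds both before and after the dismissal. Second, after the dismissal all inside balls lie within distance $O(R(S))$ of $M(S)$.

**Lemma 11.** Consider a task with node $S$ after the dismissal, and let $\sigma=\sigma_{M(S)}$. If $x$ lies in an inside ball and $y$ in an outside ball, then $|\sigma(x)|+|\sigma(y)|+g(S)\lesssim|x-y|$.

*Proof.* By (4), both $g(S)$ and $\sigma(x)$ are at most $O(|x-y|)$. Since $\sigma$ is 1-Lipschitz, it remains to show $-\sigma(y)\le O(|x-y|)$. Note that $-\sigma(y)\le R(S)$ always holds. Let $T$ be the node of the last fresh task leading to the current one, or the root if there is none.

**Case 1:** *The ball of $y$ is not in $T$.* Then $|x-y|\ge s(T)\ge R(T)/\Lambda\ge R(S)/\Lambda$.

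**Case 2:** *The ball of $y$ was in a guest $T'$ that has since been dismissed.* Then $|x-y|\ge s(T')>R(S)$.

**Case 3:** *The ball of $y$ went to the other child in a fine step.* Let the two children be $A\supseteq S$ and $A'$. Applying (4) to the task of $A'$ gives $\operatorname{dist}(y,A')+s(A')\lesssim|x-y|$. By Lemma 10.1, $M(A')$ reaches into $M(A)$ to depth at most $k\,s(A')$. So $y$ has depth $O(|x-y|)$ in $M(A)$, and hence in $M(S)\subseteq M(A)$. ∎

### 3.4 Few rules suffice

*Proof of Lemma 7.* The processing of the tasks gives a derivation of $P$ that uses exactly the balls of $\mathcal B$. We show that Algorithm 1 generates all of its rules. Below, $X$ denotes the set of points inside a task after the dismissal.

**Case 1:** *Guests are split off.* Each guest is isolated. In a dismissal, the rest $X$ is isolated within the set being split, since it has diameter $O(R(S))$ and distance more than $R(S)$ from the dismissed guests. The points left after a leaf has used its ball also form a disjoint union of guests. Lemma 8 guesses these partitions, and at most $k$ of them occur in succession. Step 3 thus finds them all. A coarse step needs no further rule, since it does not change the set of inside points.

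**Case 2:** *The node is a leaf with ball $B$.* Step 1 tries $B$. If its radius $\rho$ is zero, all guests have been dismissed and $X$ is a single point. Otherwise apply Lemma 9 with $M=B$, $f^*=f_B$ and $\gamma=\delta$. Let $Y$ consist of the points outside $B$ within a sufficiently large distance $O(\rho)$ of its center, and color exactly the guests red. Condition 1(b) holds by disjointness, and condition 2 by Lemma 11. This yields $X\setminus B$, and hence $X$.

**Case 3:** *The node $S$ is fine.* We use the notation of Lemma 10. Guess $\rho$ with relative error $O(\varepsilon)$, and a number $\gamma$ between $kg+\delta$ and $2(kg+\delta)$. Taking $\Lambda$ and $\Phi$ large makes $\gamma/\rho$ as small a constant as we wish. We find the rule in three steps.

*Finding $X$ from $d+1$ points.* Let $G(q)=|q-c|^2-\rho^2$. For each $q\in P$, let $I_q$ be an interval between consecutive elements of $V$ that contains $G(q)$. Let $(c^*,t^*)$ minimize $t$ over all pairs $(c',t)$ such that
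$$|q-c'|^2-t\in I_q\qquad\text{for all }q\in P .$$
The pair $(c,\rho^2)$ is feasible and the sublevel sets are compact. So the minimum exists, and $t^*\le\rho^2$.

In the variables $c'$ and $\lambda=|c'|^2-t$, the constraints are linear and the objective $|c'|^2-\lambda$ is convex. By the Karush–Kuhn–Tucker conditions and Carathéodory's theorem, the optimum also minimizes the objective subject to between 1 and $d+1$ of the constraints, taken as equalities. On that affine subspace $\lambda$ is an affine function of $c'$, so the objective is strictly convex and the minimizer is unique. Hence $(c^*,t^*)$ is determined by at most $d+1$ input points and as many guessed elements of $V$.

The function $G^*(q)=|q-c^*|^2-t^*$ satisfies $|G^*-G|\le\varepsilon(|G|+\delta)$ on $P$. Dividing it by the guessed value of $2\rho$ gives a function $f^*$ that satisfies condition 3 of Lemma 9 for $M=M(S)$. Also, $G^*\le\delta$ on $P(S)$, and $r(P(S))\ge\rho-kg/2$. Applying Lemma 3 to both $c$ and $c^*$ gives
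$$|c^*-c|\le3\sqrt{\gamma\rho}.\tag{5}$$

Let $Y$ consist of the points within a sufficiently large distance $O(\rho)$ of $c^*$, and color exactly the inside balls red. Conditions 1 and 2 of Lemma 9 hold by Lemmas 10.2 and 11. We obtain $X$.

*Finding the axis.* Let $Y'=\{q\in X:|f^*(q)|\le2\gamma\}$, and color exactly the balls of $S_2$ red. Every point of $Y'$ has $|f_M|\le3\gamma$, and the two colors have distance at least $g$. So Lemma 9 applies again. By Lemma 10.3, $Y'$ contains a red point. Take any red point $z\in Y'$; it satisfies $|z-c|\ge\rho-6\gamma$.

Let $u$ be the unit vector from $c_1$ towards $c_2$. Then $c_2=c+\ell u$, where $\ell=\rho-R_2$. By Lemma 10.1 and $\rho\le3R_1$, we have $\ell\ge\rho/6$. Expanding $|z-c_2|^2\le(\rho-\ell)^2$ gives
$$2\ell\,\langle z-c,u\rangle\ \ge\ |z-c|^2-\rho^2+2\ell\rho\ \ge\ 2\ell\rho-12\gamma\rho .$$
Together with $|z-c|\le\rho$, this implies $|z-(c+\rho u)|\lesssim\sqrt{\gamma\rho}$. By (5), the known point $o=3z-2c^*$ therefore lies within $O(\sqrt{\gamma\rho})$ of $c+3\rho u$. The constants here do not depend on $\Lambda$, so we may assume that this distance is at most $\rho$. For every point $x\in M$ on the line through $c_1$ and $c_2$, we then have
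$$\langle o-x,u\rangle\ge\rho\qquad\text{and}\qquad|o-x|=\langle o-x,u\rangle+O(\gamma).\tag{6}$$

*Splitting $X$ with one more point.* Let $\Sigma$ be the ball centered at $o$ whose boundary passes through $c_2-R_2u$. Its radius is at least $\rho+2R_2$ and at most $O(\rho)$. By (6) and Lemma 10.1, there is a known $\gamma'=O(\gamma)$ with $\gamma'\geq\gamma$ such that
$$\sigma_\Sigma\le\gamma'\ \text{ on }M(S_2),\qquad\sigma_\Sigma\ge-\gamma'\ \text{ on }M(S_1).$$
The constant in $\gamma'$ is again independent of $\Lambda$, so we may assume $\gamma'\le\rho/2$.

Color $S_2$ and the guests that follow it red, and the other inside balls blue. We apply Lemma 9 to $X$, $\Sigma$ and $\gamma'$. Condition 1 holds by (a) for $S_2$, by (b) for $S_1$, and by (c) for the guests.

For condition 2, let $x$ lie in a red ball and $y$ in a blue ball. Applying (4) to the two new tasks shows that $\sigma_\Sigma(x)$, $-\sigma_\Sigma(y)$ and $\gamma'$ are all at most $O(|x-y|+\delta)$. As $\sigma_\Sigma$ is 1-Lipschitz, the same bound holds for $|\sigma_\Sigma(x)|$ and $|\sigma_\Sigma(y)|$. Condition 2 follows, since $X$ lies within distance $O(\rho)$ of $o$.

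For condition 3, let $p\in P$ minimize $|f_\Sigma|$. This is the last point of the tuple in step 2. We have
$$f_\Sigma(q)=\frac{|q-o|^2-|p-o|^2}{2\,r(\Sigma)}+f_\Sigma(p).$$
Guessing $r(\Sigma)$ and $f_\Sigma(p)$ gives $f_\Sigma(q)$ with error $O(\varepsilon)(|f_\Sigma(q)|+\delta)$ for all $q\in P$, by the choice of $p$.

Lemma 9 now yields the two parts of $X$. We have used $d+2$ input points, and $O(1)$ guesses and range queries. ∎

## 4 Extension to arbitrary spread

For arbitrary real inputs we cannot afford to guess scales. We instead remove the largest balls first, and describe a subproblem by the removed balls next to it.

**Theorem 12.** Fix $k$ and $d$. An optimal $k$-MinSumRadius clustering of $n$ points in $\mathbb R^d$ can be computed deterministically in $O(n^{3d+4})$ time.

**Lemma 13.** If $S\subseteq\mathcal B$ is $\tau$-connected, then at most two balls of $\mathcal B\setminus S$ with radius greater than $2k\tau$ are within distance $\tau$ of $S$.

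*Proof.* By Lemma 2, $S$ lies in a ball with some center $c$ and radius $R=w(S)+k\tau/2$. Suppose three other balls with radii $r_1\ge r_2\ge r_3$ are within distance $\tau$ of $S$. The ball of radius $R+\tau+2r_2$ around $c$ contains $S$ and the two smaller balls. The center of the largest is within $R+\tau+r_1$ of $c$. By (1), all of them fit in a ball of radius $R+\tau+r_1+r_2$. Lemma 2 now gives $r_3\le k\tau/2+\tau\le2k\tau$. ∎

*Proof of Theorem 12.* For $S\subseteq\mathcal B$, let $\Delta=\operatorname{diam}P(S)$ and $\tau=\Delta/(16k^2)$. Starting from $S=\mathcal B$, we decompose recursively. If $S$ is not $\tau$-connected, we split it into its $\tau$-connected components. Otherwise we remove a largest ball $B$. This defines a derivation of $P$ using the balls of $\mathcal B$.

In a split, Lemma 5 leaves $O(1)$ options for the parts once $P(S)$ is known.

In a removal with $\Delta=0$, the set $P(S)$ is a single point. If $\Delta>0$, Lemma 2 gives $w(S)\ge\Delta/4$, so $B$ has radius between $\Delta/(4k)=4k\tau$ and $\Delta$. A ball that was separated from $S$ by an earlier split is at distance more than $\tau$ from $S$, because $\tau$ never increases along the recursion. A ball that was removed earlier is at least as large as $B$. By Lemma 13, at most two such balls $N,N'$ are within distance $\tau$ of $S$. Applying Lemma 5 to $P\setminus(N\cup N')$ leaves $O(1)$ options for $P(S)$, given $B$, $N$ and $N'$.

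We thus try all $O(n^{3d+3})$ choices of at most three candidate balls and generate the corresponding removal rules. Starting from their parts and from $P$, we generate all splits to depth $k$. Each rule takes $O(n)$ time when sets are stored as bit vectors. We name the sets by radix sorting and apply Lemma 4. ∎

## 5 Lower bounds

Both reductions use a small point set that behaves like a line segment. Let $I$ be an interval on an axis, and let $T,\xi>0$. Put $\theta=1/(3200k^2)$.

A *bar* on $I$ with parameter $T$ consists of columns. There is one at the midpoint of $I$, and one at each distance $z=\xi(1+\theta)^j\le|I|/2$ from either end. A *column* at distance $z$ from the nearer end consists of $k+1$ equally spaced points on a segment of length $\sqrt{zT}/10$ that starts on the axis and is perpendicular to it. A bar has $O(\log(|I|/\xi))$ points. Projections below are onto the axis.

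**Lemma 14.**

1. If at most $k$ balls cover a column, one of them meets the column and has radius at least $\sqrt{zT}/(20k)$. Unless the radius of this ball exceeds $4T$, its projection reaches both neighboring columns.
2. Suppose the projection of a ball of radius $\rho$ extends at least $z$ to both sides of the projection of a point $q$. If the offset of $q$ from the center, perpendicular to the axis, is at most $\sqrt{z\rho}$, then the ball contains $q$.

In particular, a ball contains the bar if its projection contains $I$, its radius is $\rho\ge T/4$, and its center is within $\sqrt{\xi\rho}/2$ of the axis.

*Proof.* Some ball contains two points of the column, at distance $D\ge\sqrt{zT}/(10k)$. If its radius is $r\le4T$, it contains the ball of radius $D^2/(8r)\ge\theta z$ around their midpoint. For the second claim, a ball with projection $[x_-,x_+]$ has squared half-width $(x-x_-)(x_+-x)\ge z\rho$ at the projection $x$ of $q$. ∎

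### 5.1 Three disks in the plane

We reduce from the following problem. Given integers $a_i,b_j,c_l\in[-W,W]$ for $0\le i,j<n$ and $|l|<n$, decide whether $a_i+b_j+c_{i-j}<0$ for some $i,j$. Up to signs, padding and reversal of one sequence, this is MaxConv UpperBound. Cygan et al. [7] show that a $T(n)$-time algorithm for it computes $(\min,+)$-convolutions in $O(T(\sqrt n)\,n\log n)$ time, ignoring factors polylogarithmic in $W$.

**Theorem 15.** This problem reduces in $n\log^{O(1)}(nW)$ time to planar 3-MinSumRadius on $O(n+\log W)$ points with $O(\log (nW))$-bit integer coordinates. Hence a near-linear algorithm for the latter yields an $\tilde O(n^{3/2})$ algorithm for $(\min,+)$-convolution.

The instance is a chain of three nearly touching unit disks. The two contacts select $i$ and $j$, and the middle disk then touches the point that stores $c_{i-j}$.

Let $\varepsilon=(nW)^{-C}$ for a large constant $C$. In this subsection, $O(\cdot)$ may hide a fixed power of $n$. Put
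$$u_i=2i\varepsilon^3,\qquad\alpha=\tfrac12-\tfrac34\varepsilon^2,\qquad\eta=\varepsilon^6/(8W),$$
$$p_i=(-1-u_i,\,-\varepsilon^2-\alpha u_i),\quad q_j=(1+u_j,\,-\varepsilon^2-\alpha u_j),\quad s_l=(l\varepsilon^3,\,1-l^2\varepsilon^6+\eta c_l).$$
The slope $\alpha$ is chosen to cancel the term $u_iu_j$ in the radius of the middle disk.

**Lemma 16.** There is an explicit quadratic polynomial $\varphi$, with $\varphi(u_i)=(1+u_i)/2+O(\varepsilon^4)$, such that the following holds for all $i,j$. The minimum enclosing disk of $p_i$, $q_j$ and all $s_l$ has its center within $O(\varepsilon^3)$ of the origin, and has radius
$$\varphi(u_i)+\varphi(u_j)+\varepsilon^2\eta\,c_{i-j}+O(\varepsilon^9).$$

*Proof.* Let $m=(u_i+u_j)/2$, $e=(u_j-u_i)/2$ and $A=1+\varepsilon^2+\alpha m$. The circles through $p_i$ and $q_j$ have centers
$$o(t)=\Big(e+\frac{t\alpha e}{1+m},\ t-\varepsilon^2-\alpha m\Big).$$
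For $t=O(\varepsilon^2)$, the radius $\rho$ satisfies $\rho^2=(1+m)^2+\alpha^2e^2+t^2+O(\varepsilon^{10})$, and
$$|s_l-o(t)|^2-\rho^2=A^2-(1+m)^2-2At+(2-\alpha^2)e^2-(l+j-i)^2\varepsilon^6+2\eta c_l+O(\varepsilon^8).$$
Since $|2\eta c_l|\le\varepsilon^6/4$, this is largest for $l=i-j$. For that $l$ it vanishes at
$$t=t_0+(1-\alpha^2/2)e^2+\eta c_{i-j}+O(\varepsilon^8),\qquad t_0=\frac{A^2-(1+m)^2}{2A}=\varepsilon^2+O(\varepsilon^3).$$
The resulting disk contains all $s_l$. Its center is within $O(\varepsilon^3)$ of the origin and lies inside the triangle $p_iq_js_{i-j}$, so it is the minimum enclosing disk.

Let $\rho_0(m)=(A^2+(1+m)^2)/(2A)$. Then $\rho_0^2=(1+m)^2+t_0^2=1+O(\varepsilon^3)$, and so
$$\rho=\rho_0(m)+\big(\alpha^2/2+\varepsilon^2(1-\alpha^2/2)\big)e^2+\varepsilon^2\eta c_{i-j}+O(\varepsilon^9).$$
Taylor expansion gives
$$\rho_0(m)=\lambda_0+\lambda_1m+\frac{(1+\varepsilon^2-\alpha)^2}{2(1+\varepsilon^2)^3}\,m^2+O(\varepsilon^9),$$
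with $\lambda_0=1+O(\varepsilon^4)$ and $\lambda_1=1+O(\varepsilon^2)$. For our $\alpha$, the coefficients of $e^2$ and $m^2$ both equal $\mu=1/8+\varepsilon^2/2$, up to $O(\varepsilon^4)$. As $m^2+e^2=(u_i^2+u_j^2)/2$, we can take $\varphi(u)=(\lambda_0+\lambda_1u+\mu u^2)/2$. ∎

*Proof of Theorem 15.* Define
$$x_i=2\varphi(u_i)+\tfrac32\varepsilon^3-2\varepsilon^2\eta a_i=1+u_i+\tfrac32\varepsilon^3+O(\varepsilon^4),$$
and define $x'_j$ in the same way from $b_j$. The instance consists of

- the points $p_i$, $q_j$ and $s_l$;
- the points $p'_i=(-x_i,0)$, $q'_j=(x'_j,0)$ and $(\pm3,0)$;
- bars with $T=1$ and $\xi=\varepsilon^3/2$ on the intervals $[-3,-x_{n-1}]$, $[-1,1]$ and $[x'_{n-1},3]$ of the $x$-axis.

Call the interval between the abscissae of $p'_i$ and $p_i$, or of $q_j$ and $q'_j$, a *slot*.

Cutting vertically at the left slot $i$ and the right slot $j$ gives three clusters. By Lemma 14.2, their minimum enclosing disks are the disk with diameter from $(-3,0)$ to $p'_i$, the disk of Lemma 16, and the disk with diameter from $q'_j$ to $(3,0)$. Indeed, the bars lie in these disks, and each other point that needs checking has height $O(\varepsilon^2)$ and lies at least $\varepsilon^3/3$ inside the relevant projection. The cost is
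$$3-\tfrac32\varepsilon^3+\varepsilon^2\eta\,(a_i+b_j+c_{i-j})+O(\varepsilon^9).\tag{7}$$

Conversely, consider any clustering of cost at most $3-\frac32\varepsilon^3$. The projections of its disks leave at most two gaps in $[-3,3]$, of total length at least $3\varepsilon^3$. By Lemma 14.1, no gap lies between two columns of a bar. So a gap has length at most $\frac32\varepsilon^3+O(\varepsilon^4)$ inside a slot, and at most $\frac12\varepsilon^3+O(\varepsilon^4)$ elsewhere. Hence there are two gaps, and they lie in different slots.

Suppose both slots are on the same side. Then the middle cluster contains two points whose heights differ by at least $\varepsilon^2$, while the other two disks have total radius at least $3-O(\varepsilon^3)$. The cost would exceed 3. So the clustering is one of those in (7).

Since $\varepsilon^2\eta=\varepsilon^8/(8W)$ dominates the error term, the optimum is below $3-\frac32\varepsilon^3-\varepsilon^2\eta/2$ exactly if some sum $a_i+b_j+c_{i-j}$ is negative. Rounding the coordinates to multiples of $\varepsilon^{10}$ does not affect this, and scaling makes them integers. ∎

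### 5.2 Dependence on the dimension

In $d$-SUM we are given non-empty sets $A_1,\dots,A_d$ of at most $n$ integers in $[-W,W]$, and ask for $a_i\in A_i$ with $\sum_ia_i=0$. Pătraşcu and Williams [13] show that an $n^{o(d)}$ algorithm for numbers with $O(d\log n)$ bits refutes ETH.

**Theorem 17.** For fixed $d\ge2$, $d$-SUM reduces in $n\log^{O(1)}W$ time to $(2d+1)$-MinSumRadius in $\mathbb R^d$ on $O(n\log W)$ points with $O(\log W)$-bit integer coordinates. Hence, under ETH, $k$-MinSumRadius with $b$-bit coordinates cannot be solved in time $f(k,d)\,b^{f(k,d)}\,n^{o(\min\{k,d\})}$ for any function $f$.

*Proof.* The second claim follows from the first by adding far-away points and unused dimensions. For the first, we build an instance in which a unit ball can slide by $a_ig_i$ along the $i$th axis at no cost. Let $k=2d+1$ and $L=CW$ for a large constant $C$. Put
$$\zeta=\frac1{10W},\qquad g_i=L^{-12d-6i},\qquad T_i=L^4g_i,\qquad\xi=g_d/L^2 .$$

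**Construction.** We place an *arm* along each of the $2d$ directions $\pm e_i$. On this arm, a point $q$ has *level* $\langle q,\pm e_i\rangle-1$, and we write $g=g_i$ and $T=T_i$.

For each $b\in\pm A_i$, remove from the levels $[-1/2,T]$ a *hole* that starts at $bg$ and has length $g/2-\zeta bg\in[0.4g,0.6g]$. Put a bar on each remaining interval, with parameter 1 on the innermost interval and parameter $T$ on the others. Add a *tip* on the axis at level $T$.

We also add a *core*, which is an $\eta$-net of the ball of radius $1-\eta$ around the origin, for a small constant $\eta$. Finally, we add the points $\pm v$, where $v$ is the unit vector in direction $(1/g_1,\dots,1/g_d)$. Let $C_0=1+\sum_i(T_i-g_i/2)$.

**A solution gives cost at most $C_0+\xi$.** Take the ball of radius $1+\xi$ around $s=(a_1g_1,\dots,a_dg_d)$. Since $\langle s,v\rangle=0$ and $|s|^2\le\xi/4$, it contains the core and $\pm v$. By Lemma 14.2, it contains each arm up to the hole $b=\pm a_i$. The rest of the arm lies in a ball of radius $(T-g/2-(1-\zeta)bg)/2$. These radii sum to $C_0+\xi$.

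**Cost at most $C_0+2\xi$ gives a solution.** The balls, enlarged by $\eta$, cover the ball of radius $1-\eta$. Comparing volumes shows that one ball $B$ has radius $1+x$ with $|x|\lesssim\eta$, and that the others, which we call *small*, have total radius $O(\eta)$. For small $\eta$, comparing volumes also shows that the center $s$ of $B$ is within $1/8$ of the origin. Each small ball meets at most one arm.

Consider one arm. The ball $B$ reaches level $y=x\pm s_i>-1/4$ on it. Let $\ell$ be the total diameter of the small balls that meet the arm, and call $\sigma=(T-g/2-\ell)/2$ its *saving*. In the following estimates for savings, we omit additive errors $O(\xi)$. We claim that one of the following holds:

- (a) $\sigma\le y/2-g/4$.
- (b) For some hole $b$, we have $\sigma\le(\min\{y,bg\}-\zeta bg)/2$ and $y\le(W+1)g$. Moreover, $bg\le y+g/(8d)$ or $y<-Lg$.

Statement (a) says that $\ell\ge T-y$. To prove the claim, consider the gaps longer than $2\xi$ that the projections of these small balls leave in $[y,T]$. If there are none, (a) holds.

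Suppose a gap lies between two columns of a bar. By Lemma 14.1, this bar is not the innermost one, and a ball beyond the gap has radius more than $4T$. This ball makes up for all gaps, since they lie at levels above $-T$. Again (a) holds.

So assume that all gaps lie in holes, extended by $\xi$ at both ends. Two different holes cannot both contain gaps. Otherwise the middle column of a bar between them would force a ball of radius $\Omega(L^2g)$ whose projection fits between the gaps. So the gaps lie in one hole $b$. Subtracting the part of that hole above $y$ from $T-y$ gives the bound on $\sigma$ in (b), and $y$ lies below the end of the extended hole.

Finally, if $-Lg\le y<bg-g/(8d)$, then a column at distance $\Theta(g)$ before the hole is not covered by $B$. It forces a small ball of radius $\Omega(L^2g)$ before the gaps, and (a) holds. This proves the claim.

Let $\sigma_i$ be the total saving of the two arms on axis $i$. Trivially $\sigma_i\le T_i$. In both (a) and (b) we have $\sigma\le y/2+g/20$. Therefore either
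$$\sigma_i\le x-g_i/5,\tag{8}$$
or both arms satisfy (b), with holes $b_+$ and $b_-$, and
$$\sigma_i\le(1-\zeta)\min\{x,\ (b_++b_-)g_i/2\}.\tag{9}$$
In the latter case, if $x\ge-g_i$, then both levels $x\pm s_i$ exceed $-Lg_i$, and so
$$b_\pm g_i\le x\pm s_i+g_i/(8d).\tag{10}$$

The cost is at least $C_0+x-\sum_i\sigma_i$, so $x-\sum_i\sigma_i\le O(\xi)$. We distinguish two cases.

**Case 1:** $x<0$. Then $\sigma_i\le(1-\zeta)x$ for all $i$. As $d(1-\zeta)\ge1.8$, we get $|x|=O(\xi)$.

**Case 2:** $x\ge0$. Every axis with $g_i\ge5x$ has $\sigma_i\le0$. This is clear under (8), and under (9) it holds because (10) gives $b_++b_-<1$. Suppose some axis has $g_i<5x$, and take the first one. It saves at most $x-\zeta g_i/5$, and all later axes together save at most $2g_i/L^2$. Then $x-\sum_j\sigma_j\ge\zeta g_d/10$, which is a contradiction for large $C$. So all axes have $\sigma_i\le0$, and $x=O(\xi)$.

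In both cases $x$ and all $\sigma_i$ are $O(\xi)$ in absolute value. This excludes (8). By (9) and (10), we get $b_+=-b_-=:a_i\in A_i$ and
$$|s_i/g_i-a_i|\le1/(8d)+O(L^{-2}).$$

The ball $B$ therefore misses all tips, so each of the $2d$ small balls contains one. The small balls have total radius at most $2T_1$, while $\pm v$ are at distance $\Omega(L^{-6})$ from all tips. Hence $B$ contains $\pm v$, which implies $|\langle s,v\rangle|\le|x|$. So $|\sum_is_i/g_i|=O(L^{-2})$, and the integer $\sum_ia_i$ is zero.

Rounding all coordinates to multiples of $\xi/L$ and scaling completes the reduction. ∎

## 6 Conclusion

For fixed $k$ and $d$, the exponent of $n$ in $k$-MinSumRadius is at most $d+2$ for inputs of polynomial spread, and at most $3d+4$ for all inputs. Together with [9], these bounds are optimal up to a constant factor in the exponent under ETH. The hidden constants are large, and we do not expect the algorithms to compete in practice with the implementation in [9].

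The planar exponent remains undetermined. The natural goal is near-quadratic time for every fixed $k$ and arbitrary real input, and we have neither proved nor refuted it. A first step would be to save one of the $d+2$ parameters of a fine node, or to remove the spread from Theorem 6 without raising the exponent. It also remains open whether the new subquadratic algorithms for $(\min,+)$-convolution extend to three disks.
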